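\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\let\epsilon\varepsilon

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\TestF}{\mathrm{TestF}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\essspan}{ess\,span}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
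\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\title[A rising sun proof of the general chain rule]{A rising sun proof of the general chain rule\\ for functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the chain rule for $\varphi\circ F$, where $\varphi$ is Lipschitz and $F$ is a vector valued function of bounded variation. The result is due to Ambrosio and Dal Maso on Euclidean spaces and to Brena and Gigli on finite dimensional $\RCD$ spaces. We deduce it from the chain rule for $C^1$ functions by approximating $\varphi$ with its maximum along short segments, as in Riesz's rising sun lemma.

The deduction is the same in both settings. It uses no slicing, no decomposability bundle and no charts.
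\end{abstract}
\maketitle

\section*{Introduction}
Let $F\in\BV_{loc}(\RR^n,\RR^m)$. When $\varphi:\RR^m\to\RR$ is Lipschitz and of class $C^1$, the derivative of $\varphi\circ F$ is given by Vol'pert's formula (\cite{Vol67}, see also \cite{AFP00}):
\begin{align}
\DIFF(\varphi\circ F)\mres(\RR^n\setminus J_F)&=\nabla\varphi(F)\DIFF F\mres(\RR^n\setminus J_F),\label{intro1}\\
\DIFF(\varphi\circ F)\mres J_F&=\big(\varphi(F^+)-\varphi(F^-)\big)\nu_{J_F}\HH^{n-1}\mres J_F.\label{intro2}
\end{align}
Here $F^\pm$ are the traces of $F$ on the two sides of its jump set $J_F$, which is oriented by $\nu_{J_F}$, and away from $J_F$ the function $F$ stands for its precise representative.
\medskip

For $\varphi$ merely Lipschitz, \eqref{intro2} follows by approximation, but $\nabla\varphi(F)$ may be defined nowhere: think of $\varphi(y)=\max\{y_1,y_2\}$ and $F=(f,f)$. Ambrosio and Dal Maso \cite{ADM90} proved that, nevertheless, for $|\DIFF F|$-a.e.\ $x\notin J_F$ the function $\varphi$ is differentiable at $F(x)$ along the range of the matrix $\frac{\DIFF F}{|\DIFF F|}(x)$, and that \eqref{intro1} holds with this partial differential. Their proof restricts $F$ to lines.

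Brena and Gigli \cite{BG23} extended the theorem to $\RCD(K,N)$ spaces, where such a slicing is not readily available. They start from the observation that $\DIFF(\varphi\circ F)$ depends on $\varphi$ in a weakly continuous way. To turn this into pointwise differentiability, they make $F$ injective by adding components to it, push $|\DIFF F|$ forward to the target, and apply two theorems. The first, by Alberti, Bate and Marchese \cite{ABM25}, says that a closable directional derivative is tangent to the decomposability bundle of the underlying measure. The second, by Alberti and Marchese \cite{AM16}, says that Lipschitz functions are differentiable along that bundle. On an $\RCD$ space the additional components come from the rectifiability of the space and of the boundary of a subgraph. More recently Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB26} gave another proof that a weakly continuous tangential gradient is a pointwise derivative, based on Smirnov's decomposition of normal currents into curves.
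\medskip

In this note we keep the starting point of \cite{BG23} and pass from weak continuity to differentiability directly. We describe the argument on $\RR^n$. Fix $v\in\RR^n$ and, outside $J_F$, set
\[
w\defeq\frac{\DIFF F}{|\DIFF F|}\,v\qquad\text{and}\qquad T\psi\defeq\frac{\DIFF(\psi\circ F)}{|\DIFF F|}\cdot v\quad\text{for }\psi\in\LIP(\RR^m).
\]
By \eqref{intro1}, $T\psi=\nabla\psi(F)\cdot w$ if $\psi$ is $C^1$. By integration by parts, $T$ maps uniformly convergent equi-Lipschitz sequences to weakly$^*$ convergent ones. We want to show that $T\varphi$ is the derivative of $\varphi$ at $F$ in the direction $w$.

Let $\varphi$ be $L$-Lipschitz, and let $E$ be the set where its upper Dini derivative in a fixed direction $e$ exceeds a number $c$. At a point of $E$ we only know something about a sequence of points on one line, and a mollification of $\varphi$ need not detect this. Consider instead
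\begin{equation}\label{envelope}
\varphi_r(y)\defeq\max_{0\le t\le r}\big(\varphi(y+te)-ct\big).
\end{equation}
The set $\{\varphi_r>\varphi\}$ is an \emph{open} neighbourhood of $E$, and on it $\varphi_r$ grows at rate at least $c$ in the direction $e$. This does survive mollification, so that $T\varphi_r\ge c-L|w-e|$ on $F^{-1}(E)$. Letting $r\searrow0$, the same bound holds for $T\varphi$. Since $e$ and $c$ are arbitrary, $T\varphi$ is at least the upper Dini derivative of $\varphi$ in the direction $w$. Applying this also to $-\varphi$ gives the existence of the derivative and its value at once.

The construction \eqref{envelope} is the one behind F.~Riesz's rising sun proof of the differentiability of monotone functions \cite{Rie32}. Approximations of a related kind are the Hopf--Lax formula, as used in \cite{AGS13} to compare weak gradients, and the width functions used in \cite{AM16,ABM25}. We are not aware of an earlier application of \eqref{envelope} to the chain rule. The remaining steps follow known lines: the passage from countably many directions to a subspace is as in \cite{ADM90,BG23}, and the jump part is treated as in \cite{BG23}.
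\medskip

Nothing in this argument involves the geometry of the domain of $F$ or requires $F$ to be injective. It therefore proves the main theorem of \cite{BG23}, which we restate as Theorem \ref{mainthm}. The notation is explained in Sections \ref{sec:prel}--\ref{sec:tech}.
\begin{thm*}
Let $F\in\BV_{loc}(\XX)^m$, where $(\XX,\dist,\mass)$ is an $\RCD(K,N)$ space, and let $V$ be the essential span of $\nu_F$. Every $\varphi\in\LIP(\RR^m,\RR^l)$ is differentiable at $F(x)$ with respect to $V(x)$ for $|\DIFF F|$-a.e.\ $x\notin J_F$, and
\begin{align*}
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres(\XX\setminus J_F)&=\nabla_V\varphi(F)\nu_F|\DIFF F|\mres(\XX\setminus J_F),\\
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres J_F&=\frac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|}\nu_F^J|\DIFF F|\mres J_F.
\end{align*}
\end{thm*}

From the theory of $\RCD$ spaces we use only the definition of the capacitary tangent module, the integration by parts formula and the chain rule for $C^1$ functions. All three are also prerequisites in \cite{BG23}. We describe $V$ as the range of the Gram matrix of $\nu_F$, so that local bases of the tangent module are not needed either. For the Euclidean theorem it is enough to read Sections \ref{sec:diff} and \ref{sec:main}, since on $\RR^n$ the two lemmas of Section \ref{sec:tech} are immediate.

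\section{Preliminaries}\label{sec:prel}
Throughout, $(\XX,\dist,\mass)$ is an $\RCD(K,N)$ space with $N<\infty$; in particular, closed bounded sets are compact. We refer to \cite{Gig18,DGP21,BPS23,BG24} for the background, and we follow the notation of \cite[Section 1]{BG23}.

We write $\TestF(\XX)$ for the space of bounded Lipschitz functions $g\in D(\Delta)$ with $\Delta g\in H^{1,2}(\XX)\cap L^\infty(\mass)$, and $\LIP_{bs}(\XX)$ for the Lipschitz functions with bounded support. By a \emph{vector field} we mean an element of the capacitary tangent module $L^0_\capa(T\XX)$ of \cite{DGP21}. Vector fields can be multiplied by Borel functions and have a pointwise scalar product, defined $\capa$-a.e. For $\nu\in L^0_\capa(T\XX)^m$ and a vector field $v$, we denote by $\nu\cdot v$ the $\RR^m$-valued function $(\nu_i\cdot v)_i$.

Each $g\in\TestF(\XX)$ has a gradient $\nabla g\in L^0_\capa(T\XX)$ with bounded pointwise norm. By the definition of the module, every vector field $v$ is the $\capa$-a.e.\ limit of a sequence of fields of the form $\sum_i\chi_{E_i}\nabla g_i$, with $\{E_i\}_i$ a countable Borel partition of $\XX$ and $g_i\in\TestF(\XX)$. Given $\epsilon>0$, countably many sets of the form $\{|v-\nabla g|\le\epsilon\}$ therefore cover $\XX$ up to a $\capa$-null set. Making them disjoint, we find Borel sets $E_i$ and functions $g_i\in\TestF(\XX)$ such that
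\begin{equation}\label{generation}
\capa\Big(\XX\setminus\bigsqcup_{i}E_i\Big)=0\qquad\text{and}\qquad|v-\nabla g_i|\le\epsilon\quad\capa\text{-a.e.\ on }E_i.
\end{equation}
\medskip

The total variation of $F\in L^1_{loc}(\mass)^m$ on an open set $U$ is
\[
|\DIFF F|(U)\defeq\inf\liminf_k\int_U\Big(\sum_{i=1}^m\lip(F_{i,k})^2\Big)^{1/2}\dd\mass,
\]
where the infimum runs over locally Lipschitz $F_{i,k}$ converging to $F_i$ in $L^1_{loc}(U)$. We write $F\in\BV_{loc}(\XX)^m$ if this is finite for bounded $U$. In this case $|\DIFF F|$ extends to a Radon measure, and $|\DIFF F|\ll\capa$. Composing the approximating sequences with $\psi\in\LIP(\RR^m,\RR^l)$, we see that
\begin{equation}\label{tvbound}
\psi\circ F\in\BV_{loc}(\XX)^l\qquad\text{and}\qquad|\DIFF(\psi\circ F)|\le\sqrt l\,\Lip(\psi)|\DIFF F|.
\end{equation}

We need two results from \cite{BG24}. They are proved there for $\BV$ functions and extend to $\BV_{loc}$ by locality. The first is integration by parts. The \emph{polar vector} $\nu_F\in L^0_\capa(T\XX)^m$ satisfies $|\nu_F|=1$ $|\DIFF F|$-a.e.\ and
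\begin{equation}\label{ibp}
\int_\XX F_i\dive(f\nabla g)\dd\mass=-\int_\XX f\,(\nu_F)_i\cdot\nabla g\dd|\DIFF F|\qquad\text{for }f\in\LIP_{bs}(\XX),\ g\in\TestF(\XX)
\end{equation}
and $i=1,\dots,m$. Here $\dive(f\nabla g)=\nabla f\cdot\nabla g+f\Delta g$ is bounded and has compact support.

To state the second, let $J_F$ be the set where the approximate lower and upper limits $F_i^\wedge$ and $F_i^\vee$ differ for some $i$. Outside $J_F$ we always use the precise representative of $F$, which is finite $|\DIFF F|$-a.e. At $|\DIFF F|$-a.e.\ point of $J_F$ the function $F$ has two distinct traces $F^l$ and $F^r$, which are its Lebesgue limits from a suitable set of finite perimeter and from its complement. The normal $\nu_F^J$ is the vector field determined $|\DIFF F|$-a.e.\ on $J_F$ by $(F_i^r-F_i^l)\nu_F^J=(F_i^\vee-F_i^\wedge)\nu_{F_i}$ for $i=1,\dots,m$. The Vol'pert chain rule (\cite[Theorem 3.38]{BG24}, in the form recalled in \cite[Section 1]{BG23}) says that for $\psi\in C^1(\RR^m)\cap\LIP(\RR^m)$
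\begin{align}
\nu_{\psi\circ F}|\DIFF(\psi\circ F)|\mres(\XX\setminus J_F)&=\nabla\psi(F)\nu_F|\DIFF F|\mres(\XX\setminus J_F),\label{volpert1}\\
\nu_{\psi\circ F}|\DIFF(\psi\circ F)|\mres J_F&=\frac{\psi(F^r)-\psi(F^l)}{|F^r-F^l|}\nu_F^J|\DIFF F|\mres J_F.\label{volpert2}
\end{align}
An identity $\nu\mu=\nu'\mu'$ of this kind means that $\int v\cdot\nu\dd\mu=\int v\cdot\nu'\dd\mu'$ for all bounded, compactly supported vector fields $v$, and it is read componentwise for tuples. When $\mu=\mu'$, it amounts to $\nu=\nu'$ $\mu$-a.e.

\section{Differentiability of Lipschitz functions}\label{sec:diff}
Let $V$ be a linear subspace of $\RR^m$. A map $\varphi:\RR^m\to\RR^l$ is \emph{differentiable at $y$ with respect to $V$} if $z\mapsto\varphi(y+z)$, restricted to $V$, is differentiable at $0$. The differential is then denoted by $\nabla_V\varphi(y):V\to\RR^l$.

For an $L$-Lipschitz function $\varphi:\RR^m\to\RR$, the upper Dini derivative
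\[
\partial_e^+\varphi(y)\defeq\limsup_{t\searrow0}\frac{\varphi(y+te)-\varphi(y)}{t}
\]
is Borel in $y$ and $L$-Lipschitz in $e$. We fix standard mollifiers $\rho_k$ supported in $B_{1/k}(0)$, and we recall that the functions $\varphi*\rho_k$ are smooth, $L$-Lipschitz and converge uniformly to $\varphi$.

\begin{lem}\label{risingsun}
Let $\varphi:\RR^m\to\RR$ be $L$-Lipschitz, $e\in\RR^m$, $c\in\RR$ and $r>0$, and define $\varphi_r$ by \eqref{envelope}. Then $\varphi_r$ is $L$-Lipschitz and $0\le\varphi_r-\varphi\le(L|e|+|c|)r$. The open set $U_r\defeq\{\varphi_r>\varphi\}$ contains $\{\partial^+_e\varphi>c\}$, and
\[
\nabla\varphi_r\cdot e\ge c\qquad\LL^m\text{-a.e.\ on }U_r.
\]
\end{lem}
\begin{proof}
Only the last inequality does not follow at once from the definitions. If $y\in U_r$, the maximum in \eqref{envelope} is attained at some $t>0$. For $0<s\le t$, the value $t-s$ is a competitor at the point $y+se$, so that
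\[
\varphi_r(y+se)\ge\varphi(y+te)-c(t-s)=\varphi_r(y)+cs.
\]
Hence $\nabla\varphi_r(y)\cdot e\ge c$ whenever $\varphi_r$ is differentiable at $y$, and this is the case $\LL^m$-a.e.\ by Rademacher's theorem.
\end{proof}

The next proposition is the core of the proof. When $\Omega=\RR^m$ and $F$ is the identity, its conclusion is known from \cite{AM16,ABM25}; see also \cite{AAB26}.

\begin{prop}\label{keyprop}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, $F:\Omega\to\RR^m$ measurable and $w\in L^\infty(\mu)^m$. Assume that $T:\LIP(\RR^m)\to L^\infty(\mu)$ has the following properties:
\begin{enumerate}[label=\roman*)]
\item $T\psi=\nabla\psi(F)\cdot w$ for every $\psi\in C^1(\RR^m)\cap\LIP(\RR^m)$;
\item if $\{\psi_k\}_k$ is equi-Lipschitz and converges uniformly to $\psi$, then $T\psi_k\to T\psi$ weakly$^*$ in $L^\infty(\mu)$.
\end{enumerate}
Then, for every $\varphi\in\LIP(\RR^m)$,
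\[
\lim_{t\searrow0}\frac{\varphi(F(x)+tw(x))-\varphi(F(x))}{t}=T\varphi(x)\qquad\text{for $\mu$-a.e.\ }x.
\]
\end{prop}
\begin{proof}
Set $L\defeq\Lip(\varphi)$, fix $e\in\RR^m$ and $c\in\RR$, and take $\varphi_r$ and $U_r$ from Lemma \ref{risingsun}. If $B_{1/j}(y)\subseteq U_r$ and $k\ge j$, the lemma gives $\nabla(\varphi_r*\rho_k)(y)\cdot e\ge c$. As $|\nabla(\varphi_r*\rho_k)|\le L$, item i) yields
\[
T(\varphi_r*\rho_k)\ge c-L|w-e|\qquad\mu\text{-a.e.\ on }\{x:B_{1/j}(F(x))\subseteq U_r\},\quad\text{for }k\ge j.
\]
A lower bound on a fixed measurable set is preserved by weak$^*$ limits. We let $k\to\infty$ using item ii), and then take the union over $j$. Since $U_r$ is open, we obtain
\[
T\varphi_r\ge c-L|w-e|\qquad\mu\text{-a.e.\ on }F^{-1}(U_r).
\]
For every $r$, the set $F^{-1}(U_r)$ contains $\{\partial_e^+\varphi(F)>c\}$. We can therefore use item ii) once more, along a sequence $r\searrow0$, to get
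\[
T\varphi\ge c-L|w-e|\qquad\mu\text{-a.e.\ on }\{\partial_e^+\varphi(F)>c\}.
\]
Letting $c$ vary in $\QQ$ and $e$ in $\QQ^m$, we deduce that for $\mu$-a.e.\ $x$
\[
\partial_e^+\varphi(F(x))\le T\varphi(x)+L|w(x)-e|\qquad\text{for every }e\in\QQ^m.
\]
As $e\to w(x)$, this becomes $\partial^+_{w(x)}\varphi(F(x))\le T\varphi(x)$, which bounds the upper limit of the difference quotients. Finally, $T(-\varphi)=-T\varphi$, as we see by applying i) and ii) to $\pm\varphi*\rho_k$. The same inequality for $-\varphi$ thus shows that the lower limit is at least $T\varphi(x)$ for $\mu$-a.e.\ $x$.
\end{proof}

\section{Technical results}\label{sec:tech}
From now on $F\in\BV_{loc}(\XX)^m$ is fixed, and we abbreviate $\nu_i\defeq(\nu_F)_i$. We call a vector field $v$ \emph{bounded} if $|v|\in L^\infty(|\DIFF F|)$. By \eqref{tvbound}, for $\psi\in\LIP(\RR^m,\RR^l)$ we can define, up to $|\DIFF F|$-a.e.\ equality,
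\[
Z_\psi\defeq\frac{\mathrm d|\DIFF(\psi\circ F)|}{\mathrm d|\DIFF F|}\,\nu_{\psi\circ F}\in L^0_\capa(T\XX)^l.
\]
Thus $\nu_{\psi\circ F}|\DIFF(\psi\circ F)|=Z_\psi|\DIFF F|$ and $|Z_\psi|\le\sqrt l\,\Lip(\psi)$ $|\DIFF F|$-a.e. The first item below is the continuity property observed in \cite{BG23}.

\begin{lem}\label{continuity}
The fields $Z_\psi$ have the following properties.
\begin{enumerate}[label=\roman*)]
\item If $\{\psi_k\}_k\subseteq\LIP(\RR^m)$ is equi-Lipschitz and converges uniformly to $\psi$, then $Z_{\psi_k}\cdot v\to Z_\psi\cdot v$ weakly$^*$ in $L^\infty(|\DIFF F|)$ for every bounded vector field $v$.
\item If $\psi=(\psi_1,\dots,\psi_l)\in\LIP(\RR^m,\RR^l)$, then $Z_\psi=(Z_{\psi_1},\dots,Z_{\psi_l})$ $|\DIFF F|$-a.e.
\end{enumerate}
\end{lem}
\begin{proof}
For item i), set $W_k\defeq Z_{\psi_k}-Z_\psi$, so that $|W_k|\le C$ $|\DIFF F|$-a.e.\ with $C$ independent of $k$. For $f\in\LIP_{bs}(\XX)$ and $g\in\TestF(\XX)$, formula \eqref{ibp} for $\psi_k\circ F$ and $\psi\circ F$ gives
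\begin{equation}\label{tested}
\int_\XX f\,W_k\cdot\nabla g\dd|\DIFF F|=-\int_\XX(\psi_k-\psi)(F)\dive(f\nabla g)\dd\mass\to0.
\end{equation}
Since $\LIP_{bs}(\XX)$ is dense in $L^1(|\DIFF F|)$, it follows that $W_k\cdot\nabla g\to0$ weakly$^*$. Now let $v$ be bounded, $h\in L^1(|\DIFF F|)$ and $\epsilon>0$. Take $E_i$ and $g_i$ as in \eqref{generation}. As $|\DIFF F|\ll\capa$, we can choose $M$ so that the integral of $|h|$ outside $E_1\cup\dots\cup E_M$ is at most $\epsilon$. Then
\[
\bigg|\int_\XX h\,W_k\cdot v\dd|\DIFF F|\bigg|\le\sum_{i=1}^M\bigg|\int_{E_i}h\,W_k\cdot\nabla g_i\dd|\DIFF F|\bigg|+C\epsilon\big(\|h\|_{L^1(|\DIFF F|)}+\|v\|_{L^\infty(|\DIFF F|)}\big),
\]
and we conclude by letting $k\to\infty$ and then $\epsilon\searrow0$.

For item ii), consider the constant sequence $W_k=W\defeq(Z_\psi)_i-Z_{\psi_i}$. By \eqref{ibp}, the first integral in \eqref{tested} vanishes. The argument above then gives $W\cdot v=0$ $|\DIFF F|$-a.e.\ for every bounded $v$, and we take $v=W$.
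\end{proof}

In \cite{BG23}, the essential span $|\DIFF F|\text{-}\essspan\nu_F$ is defined as the $|\DIFF F|$-measurable map $V:\XX\to\Gr(\RR^m)$ with the two properties in the next lemma, which clearly determine it $|\DIFF F|$-a.e. We construct it from the Gram matrix $A\defeq(\nu_i\cdot\nu_j)_{i,j}$. For $q\in\RR^m$ we set $v_q\defeq\sum_jq_j\nu_j$. This is a bounded vector field, and
\begin{equation}\label{gram}
\nu_F\cdot v_q=Aq,\qquad|v_q|^2=q\cdot Aq\qquad|\DIFF F|\text{-a.e.}
\end{equation}

\begin{lem}\label{span}
Let $V(x)$ be the range of $A(x)$. Then $V$ is $|\DIFF F|$-measurable, and
\begin{enumerate}[label=\roman*)]
\item $\nu_F\cdot v\in V$ $|\DIFF F|$-a.e., for every vector field $v$;
\item $V\subseteq V'$ $|\DIFF F|$-a.e., for every $V':\XX\to\Gr(\RR^m)$ with property i).
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{gram}, the symmetric matrix $A$ is positive semidefinite $|\DIFF F|$-a.e. The orthogonal projection onto $V$ is then $\lim_kA(A+k^{-1}\mathrm{Id})^{-1}$, which is measurable. Given $v$, the Cauchy--Schwarz inequality shows that, outside a $|\DIFF F|$-negligible set,
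\[
|q\cdot(\nu_F\cdot v)|^2=|v_q\cdot v|^2\le(q\cdot Aq)\,|v|^2\qquad\text{for every }q\in\QQ^m.
\]
By continuity, the inequality between the outer terms extends to every $q\in\RR^m$. Hence $\nu_F\cdot v\in(\ker A)^\perp=V$, which is item i). Item ii) holds because the columns of $A$ are the functions $\nu_F\cdot\nu_j$.
\end{proof}

\section{Main result}\label{sec:main}
In the statement, $\nabla_V\varphi(F)\nu_F$ denotes the element of $L^0_\capa(T\XX)^l$ such that, for every vector field $v$,
\[
(\nabla_V\varphi(F)\nu_F)\cdot v=\nabla_V\varphi(F)(\nu_F\cdot v)\qquad|\DIFF F|\text{-a.e.\ on }\XX\setminus J_F.
\]
This determines it $|\DIFF F|$-a.e.\ on $\XX\setminus J_F$, and its existence is part of what we prove.

\begin{thm}\label{mainthm}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,N)$ space, $F\in\BV_{loc}(\XX)^m$ and $V\defeq|\DIFF F|\text{-}\essspan\nu_F$. Every $\varphi\in\LIP(\RR^m,\RR^l)$ is differentiable at $F(x)$ with respect to $V(x)$ for $|\DIFF F|$-a.e.\ $x\notin J_F$, and
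\begin{align}
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres(\XX\setminus J_F)&=\nabla_V\varphi(F)\nu_F|\DIFF F|\mres(\XX\setminus J_F),\label{main1}\\
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres J_F&=\frac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|}\nu_F^J|\DIFF F|\mres J_F.\label{main2}
\end{align}
\end{thm}
\begin{proof}
By item ii) of Lemma \ref{continuity} we may assume that $l=1$.

We begin with the jump part. Let $\varphi_k\defeq\varphi*\rho_k$ and let $v$ be a bounded vector field. By \eqref{volpert2},
\[
Z_{\varphi_k}\cdot v=\frac{\varphi_k(F^r)-\varphi_k(F^l)}{|F^r-F^l|}\,\nu_F^J\cdot v\qquad|\DIFF F|\text{-a.e.\ on }J_F.
\]
These functions are uniformly bounded. The left hand side converges weakly$^*$ to $Z_\varphi\cdot v$ by Lemma \ref{continuity}, and the right hand side converges pointwise to the same expression with $\varphi$ in place of $\varphi_k$. By dominated convergence the two limits agree, and this is \eqref{main2}.

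Now set $\mu\defeq|\DIFF F|\mres(\XX\setminus J_F)$. For a bounded vector field $v$, we apply Proposition \ref{keyprop} with $w\defeq\nu_F\cdot v$ and $T\psi\defeq Z_\psi\cdot v$. Its two assumptions hold by \eqref{volpert1} and Lemma \ref{continuity}, respectively. We obtain
\begin{equation}\label{directional}
\lim_{t\searrow0}\frac{\varphi(F+t\,\nu_F\cdot v)-\varphi(F)}{t}=Z_\varphi\cdot v\qquad\mu\text{-a.e.}
\end{equation}

To prove differentiability, we use \eqref{directional} for the countably many fields $v_q$ with $q\in\QQ^m$. Setting $b\defeq\nu_F\cdot Z_\varphi$ and recalling \eqref{gram}, we find that for $\mu$-a.e.\ $x$
\[
\lim_{t\searrow0}\frac{\varphi(F(x)+tA(x)q)-\varphi(F(x))}{t}=b(x)\cdot q\qquad\text{for every }q\in\QQ^m.
\]
Fix such an $x$. The quotients are equi-Lipschitz in $q$, so the convergence holds uniformly for $q$ in bounded subsets of $\RR^m$. By Lemma \ref{span}, $V(x)$ is the range of $A(x)$, so there is a linear map $B:V(x)\to\RR^m$ with $A(x)Bz=z$ for $z\in V(x)$. Choosing $t=|z|$ and $q=Bz/|z|$, we get
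\[
\varphi(F(x)+z)-\varphi(F(x))=b(x)\cdot Bz+o(|z|)\qquad\text{as }z\to0\text{ in }V(x).
\]
Thus $\varphi$ is differentiable at $F(x)$ with respect to $V(x)$.

Finally, let $v$ be any bounded vector field. Since $\nu_F\cdot v\in V$ $\mu$-a.e., we can compute the limit in \eqref{directional} by means of the differential just found:
\[
\nabla_V\varphi(F)(\nu_F\cdot v)=Z_\varphi\cdot v\qquad\mu\text{-a.e.}
\]
This extends to an unbounded $v$ by considering $\chi_{\{|v|\le k\}}v$. Hence $\nabla_V\varphi(F)\nu_F$ exists and equals $Z_\varphi$ $\mu$-a.e., which is \eqref{main1}.
\end{proof}

\end{document}
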